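\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\congto}{\overset{\cong}{\to}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title{Taut polynomials from Lefschetz numbers of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
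\subjclass[2020]{Primary 57K32, 20E18; Secondary 37E30, 57K14}
\keywords{profinite rigidity, taut polynomial, veering triangulation, Lefschetz number}

\begin{document}

\begin{abstract}
Cheetham-West, Ma, Ueki, and Yao showed that the profinite completion of a cusped hyperbolic $3$-manifold group determines the taut polynomial of each fully-punctured fibered face. We give a short proof of their theorem. All the dynamical information is read from the Lefschetz numbers of lifts of the monodromy: after ramifying over the punctures, fixed point indices tell cusps from inner singularities, and the sign of a Lefschetz number gives the edge-orientation homomorphism. The polynomials are then compared over finite coefficient rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\setcounter{subsection}{-1}

\subsection{Overview}
The purpose of this paper is to give a short proof of the main result of Cheetham-West--Ma--Ueki--Yao \cite{CMUY}: \emph{the taut polynomial of a fully-punctured fibered face is a profinite invariant} (Theorem \ref{thm:main}).

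By a theorem of Parlak \cite{Par}, the taut polynomial is the Alexander polynomial twisted by a sign character, the edge-orientation homomorphism. Three things must therefore be shown to be preserved by a profinite isomorphism: \emph{twisted Alexander polynomials} (Theorem \ref{thm:twisted}), \emph{the absence of inner singularities} (Theorem \ref{thm:punctured}), and \emph{the sign character} (Theorem \ref{thm:sign}). We keep this outline from \cite{CMUY} and replace each of the three proofs. Apart from classical surface theory and commutative algebra, the new proofs use only Parlak's results and the conjugacy separability of $3$-manifold groups. The latter is needed only for Theorem \ref{thm:punctured}.

All manifolds are connected and orientable, and hyperbolic manifolds are complete and of finite volume. A hat denotes the profinite completion of a group or of a homomorphism. We write $H_M=H_1(M;\Z)/\text{torsion}$, and $\doteq$ means equality up to a unit.

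\subsection{Twisted Alexander polynomials}
Boileau--Friedl \cite{BF} and Ueki \cite{Ue18,Ue21} recovered one-variable Alexander polynomials from finite quotients. The multivariable case is treated in \cite[Section 3]{CMUY}, by way of the faithful flatness of a completed group ring and a theory of order ideals in that ring. We need the following rank one case.

\begin{theorem}\label{thm:twisted}
Let $\pi,\varpi$ be finitely generated groups with an isomorphism $\Phi:\wh\pi\congto\wh\varpi$. Let $\alpha:\pi\to H$ and $\beta:\varpi\to H$ be surjections onto a nontrivial free abelian group, and let $\omega:\pi\to\{\pm1\}$ and $\omega':\varpi\to\{\pm1\}$ be homomorphisms. If $\wh\beta\circ\Phi=\wh\alpha$ and $\wh\omega'\circ\Phi=\wh\omega$, then $\Delta^\alpha_\omega\doteq\Delta^\beta_{\omega'}$ in $\Z[H]$.
\end{theorem}

Our proof uses finite quotient rings of $\Z[H]$ only. Over such a ring, the Alexander module classifies homomorphisms to certain finite groups.

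\subsection{Fully-punctured maps}
A pseudo-Anosov map is \emph{fully-punctured} if its invariant foliations have no singularities other than the punctures.

\begin{theorem}\label{thm:punctured}
Let $M,N$ be cusped hyperbolic $3$-manifolds with primitive fibered classes $\varphi,\psi$ and pseudo-Anosov monodromies $f,g$. Let $\Phi:\wh\pi_1(M)\congto\wh\pi_1(N)$ satisfy $\wh\psi\circ\Phi=\wh\varphi$. If one of $f,g$ is fully-punctured, then both are.
\end{theorem}

The proof in \cite{CMUY} passes to closed manifolds. It invokes the profinite correspondence of cusps and Dehn fillings \cite{Xu24}, and then that of closed orbits \cite{Liu25}. We stay on the punctured surface, a possibility suggested in \cite[Remark 5.2(2)]{CMUY}. The idea of detecting fixed point indices by Lefschetz numbers and conjugacy separability is Liu's \cite{LiuDuke}, and Lemma \ref{lem:index} is a case of his result, with a direct proof. Indices alone do not distinguish a $k$-pronged singularity from a $(k-1)$-pronged puncture. The additional observation is that a finite cover can make the prong numbers of all punctures as large as we please, while those of inner singularities stay the same. So we never have to match the cusps of $M$ with those of $N$.

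\subsection{Edge-orientations}
A fully-punctured map $f$ determines a layered veering triangulation of its mapping torus, which depends only on the fibered face \cite{Agol}. Let $\omega_f$ denote its edge-orientation homomorphism.

\begin{theorem}\label{thm:sign}
In the setting of {\rm Theorem \ref{thm:punctured}}, suppose that $f$ and $g$ are fully-punctured. Then $\wh\omega_g\circ\Phi=\wh\omega_f$.
\end{theorem}

In \cite{CMUY}, this is derived from Liu's profinite invariance of the dilatation \cite{LiuInv} and a punctured version of Rykken's eigenvalue criterion \cite{Ryk}, which are applied first to $M$ and $N$ and then to double covers. Here it follows from comparing the signs of two equal Lefschetz numbers. The relation between these signs and orientations of foliations is familiar from the small dilatation problem; see Lanneau--Thiffeault \cite{LT}.

\subsection{Taut polynomials}
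Landry--Minsky--Taylor \cite{LMT} defined the taut polynomial of a veering triangulation. For a fully-punctured fibered face $\cF$, it equals McMullen's Teichm\"uller polynomial $\Theta_\cF$ \cite{McM}. The isomorphism $\Phi_\star$ and the correspondence of faces in the next statement are recalled in Section \ref{ss:regular}.

\begin{theorem}[{\cite[Theorem 1.4]{CMUY}}]\label{thm:main}
Let $\Phi:\wh\pi_1(M)\congto\wh\pi_1(N)$ be an isomorphism, where $M$ and $N$ are fibered cusped hyperbolic $3$-manifolds. Suppose that a fibered face $\cF$ of $M$ corresponds under $\Phi$ to a fibered face $\cG$ of $N$, and that the monodromies in $\cF$ are fully-punctured. Then the monodromies in $\cG$ are fully-punctured, and the following hold.

{\rm (1)} The veering triangulation of $\cF$ is edge-orientable if and only if that of $\cG$ is.

{\rm (2)} The isomorphism $\Phi_\star:H_M\congto H_N$ carries the taut {\rm(}$=$Teichm\"uller{\rm)} polynomial $\Theta_\cF$ to $\Theta_\cG$, up to a unit of $\Z[H_N]$.
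\end{theorem}

\subsection*{Organization}
Section \ref{sec:prof} sets up corresponding finite covers, and Section \ref{sec:alex} proves Theorem \ref{thm:twisted}. Section \ref{sec:pA} recalls what we need about pseudo-Anosov maps and veering triangulations. Theorems \ref{thm:punctured}, \ref{thm:sign}, and \ref{thm:main} are proved in Sections \ref{sec:punctured}, \ref{sec:sign}, and \ref{sec:main}.

\begin{remark}
Theorem \ref{thm:main} also follows from a much deeper recent result of Xu \cite{Xu26}: lattices in ${\rm PSL}_2\mathbb{C}$ are profinitely rigid among themselves, and each has the same outer automorphism group as its completion. We make no use of that result.
\end{remark}

\section{Profinite completions and finite covers}\label{sec:prof}

\subsection{Regularity and separability}\label{ss:regular}
Let $\Phi:\wh\pi_1(M)\congto\wh\pi_1(N)$ be an isomorphism for hyperbolic $3$-manifolds $M,N$, and let $\alpha:\pi_1(M)\to H_M$ and $\beta:\pi_1(N)\to H_N$ be the projections. There is an isomorphism $\Phi_\star:H_M\congto H_N$ with
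\begin{equation}\label{eq:regular}
\wh\beta\circ\Phi=\wh\Phi_\star\circ\wh\alpha,
\end{equation}
and pulling back by $\Phi_\star$ is a bijection on fibered cones. Liu \cite[Theorems 1.2, 5.1, Corollary 5.3]{LiuInv} proved this up to a unit of $\wh\Z$, and Xu \cite[Theorem 1.4]{Xu25} (for cusped manifolds) and Hanany \cite[Theorem 1.1]{Han} removed the unit. The faces $\cF$ and $\cG$ \emph{correspond} if the cone $\R_+\cG$ pulls back to $\R_+\cF$. As in \cite{CMUY}, these facts are presupposed by the statement of Theorem \ref{thm:main}. They play no other role here.

We will use the following theorem, which rests on the work of Agol and Wise.

\begin{theorem}[{Hamilton--Wilton--Zalesskii \cite[Theorem 1.3]{HWZ}}]\label{thm:HWZ}
Two non-conjugate elements of the fundamental group of a compact orientable $3$-manifold have non-conjugate images in some finite quotient.
\end{theorem}

\subsection{Matched elements}\label{ss:matched}
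Let the setting be as in Theorem \ref{thm:punctured}. Put $\pi=\pi_1(M)$, $\varpi=\pi_1(N)$, $\Gamma=\Ker\varphi$, and $\Gamma'=\Ker\psi$. Both $\pi$ and $\varpi$ are residually finite. Using $\Phi$, we regard them as dense subgroups of a single profinite group $\Pi$, on which $\wh\varphi=\wh\psi$.

Since $\Gamma$ is finitely generated, each of its finite-index subgroups contains a characteristic one of finite index. Hence the completion of $\pi=\Gamma\rtimes\Z$ is $\wh\Gamma\rtimes\wh\Z$, and similarly for $\varpi$. Thus $\Ker\wh\varphi=\wh\Gamma=\wh\Gamma'$.

For an open normal subgroup $K$ of $\Pi$, put
\[
W=K\cap\Ker\wh\varphi,\qquad U=\Gamma\cap W,\qquad V=\Gamma'\cap W,\qquad Q=(\Ker\wh\varphi)/W.
\]
Then $W=\wh U=\wh V$ is normal in $\Pi$, and $Q=\Gamma/U=\Gamma'/V$ is finite. We say that $x\in\pi$ and $y\in\varpi$ are \emph{matched} if $Wx=Wy$. In that case $\varphi(x)=\psi(y)$.

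\begin{lemma}\label{lem:matched}
{\rm (1)} Every element of $\pi$ is matched to an element of $\varpi$, and conversely.

{\rm (2)} If $x$ and $y$ are matched, then conjugation by $x$ on $U^{\rm ab}$ and conjugation by $y$ on $V^{\rm ab}$ have the same trace.

{\rm (3)} If moreover $\varphi(x)>0$, then the finite-index subgroups $U\langle x\rangle\le\pi$ and $V\langle y\rangle\le\varpi$ have the same closure in $\Pi$.
\end{lemma}

\begin{proof}
(1) Given $x$, choose $y_0\in\varpi$ with $\psi(y_0)=\varphi(x)$. Then $xy_0^{-1}\in\Ker\wh\varphi=W\Gamma'$, so $x$ is matched to an element of $\Gamma'y_0$. The converse is symmetric.

(2) The elements $x$ and $y$ act in the same way on $W^{\rm ab}=U^{\rm ab}\otimes\wh\Z=V^{\rm ab}\otimes\wh\Z$. So the two integer traces agree in $\wh\Z$, and hence in $\Z$.

(3) Both closures are topologically generated by the coset $Wx=Wy$.
\end{proof}

\section{Twisted Alexander polynomials}\label{sec:alex}

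Let the setting be as in Theorem \ref{thm:twisted}. Put $\Lambda=\Z[H]$, a Noetherian unique factorization domain. Define $\theta:\pi\to\Lambda^\times$ by $\theta(x)=\omega(x)\alpha(x)$, and let $\Lambda_\theta$ denote $\Lambda$ with the action of $\pi$ through $\theta$. The \emph{twisted Alexander polynomial} $\Delta^\alpha_\omega$ is the greatest common divisor of the Fitting ideal $\Fitt_0H_1(\pi;\Lambda_\theta)$.

Following Crowell \cite{Cro}, we work with the finitely generated $\Lambda$-module $A=\Lambda_\theta\otimes_{\Z[\pi]}I$, where $I\subset\Z[\pi]$ is the augmentation ideal. The next lemma is standard.

\begin{lemma}\label{lem:gcd}
$\Delta^\alpha_\omega$ is the greatest common divisor of $\Fitt_1A$.
\end{lemma}

\begin{proof}
Tensoring $0\to I\to\Z[\pi]\to\Z\to0$ with $\Lambda_\theta$ gives an exact sequence
\[
0\to H_1(\pi;\Lambda_\theta)\to A\to J\to0,
\]
where $J$ is the nonzero ideal generated by the elements $\theta(x)-1$. At a prime $\mathfrak p$ of height one, $\Lambda_{\mathfrak p}$ is a discrete valuation ring. So $J_{\mathfrak p}$ is free of rank one, the localized sequence splits, and $(\Fitt_1A)_{\mathfrak p}=(\Fitt_0H_1(\pi;\Lambda_\theta))_{\mathfrak p}$. These localizations determine the greatest common divisors.
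\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm:twisted}}]
Define $\theta'$ and $A'$ for $\varpi$ in the same way. Let $\mathfrak m\subset\Lambda$ be a maximal ideal and let $n\ge1$. The ring $R=\Lambda/\mathfrak m^n$ is finite, by the Nullstellensatz. Let $\theta_R:\pi\to R^\times$ and $\theta'_R:\varpi\to R^\times$ be the reductions. The hypotheses give $\wh\theta'_R\circ\Phi=\wh\theta_R$.

Let $E$ be a finite $R$-module, on which $\pi$ acts through $\theta_R$. A linear map $A\otimes_\Lambda R\to E$ is the same as a $\Z[\pi]$-linear map $I\to E$, that is, a crossed homomorphism $\pi\to E$. This in turn is a homomorphism $\pi\to E\rtimes R^\times$ lifting $\theta_R$. Since $E\rtimes R^\times$ is finite, we obtain a bijection, natural in $E$,
\[
\Hom_R(A\otimes_\Lambda R,E)\cong\{\text{continuous homomorphisms }\wh\pi\to E\rtimes R^\times\text{ lifting }\wh\theta_R\}.
\]
The isomorphism $\Phi$ identifies the right-hand side with the corresponding set for $\varpi$. By Yoneda's lemma in the category of finite $R$-modules, $A\otimes_\Lambda R\cong A'\otimes_\Lambda R$. Fitting ideals commute with base change \cite[Corollary 20.5]{Eis}, so
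\[
\Fitt_1A+\mathfrak m^n=\Fitt_1A'+\mathfrak m^n.
\]
By Krull's intersection theorem, every ideal $\mathfrak b\subset\Lambda$ equals $\bigcap_{\mathfrak m,n}(\mathfrak b+\mathfrak m^n)$. Hence $\Fitt_1A=\Fitt_1A'$, and Lemma \ref{lem:gcd} finishes the proof.
\end{proof}

\section{Pseudo-Anosov maps and veering triangulations}\label{sec:pA}

Let $f$ be an orientation-preserving pseudo-Anosov map of a punctured surface $S$, with dilatation $\lambda$. Let $\ol f$ be its extension to the closed surface $\ol S$. A \emph{prong} at a point of $\ol S$ is the germ of an unstable half-leaf issuing from it. Regular points have two prongs, inner singularities have at least three, and punctures have at least one.

\subsection{Lefschetz numbers}
Let $X(S)$ be the disjoint union of $S$ and the finite set of prongs at the punctures. The map $f$ acts on $X(S)$, and we let $\Fix(f)$ denote its finite set of fixed points \emph{in $X(S)$}. For $p\in\Fix(f)$, put
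\[
\ind(p)=\begin{cases}
1-k&\text{if $p\in S$ has $k$ prongs and $f$ fixes them,}\\
1&\text{if $p\in S$ and $f$ rotates its prongs nontrivially,}\\
-1&\text{if $p$ is a prong at a puncture.}
\end{cases}
\]

\begin{lemma}\label{lem:Lef}
The number $L(f)=1-\tr(f_*\mid H_1(S;\Z))$ equals $\sum_{p\in\Fix(f)}\ind(p)$.
\end{lemma}

\begin{proof}
A fixed point of $\ol f$ with $k\ge1$ prongs has Lefschetz index $1-k$ if its prongs are fixed, and $1$ otherwise (cf.\ \cite[Lemma 2.1]{JG}). Let $P$ be the set of punctures. The equivariant exact sequence
\[
0\to\Z\to\Z^P\to H_1(S;\Z)\to H_1(\ol S;\Z)\to0
\]
shows that $L(f)$ is the Lefschetz number of $\ol f$ minus the number of fixed punctures. So a fixed puncture contributes $-k$ if its $k$ prongs are fixed, and $0$ otherwise.
\end{proof}

We also recall that
\begin{equation}\label{eq:periodic}
\Fix(f^m)\ne\emptyset\quad\text{for all sufficiently large }m.
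\end{equation}
Indeed, $f$ has a Markov partition with a primitive transition matrix \cite[Expos\'e 10]{FLP}, so the number of fixed points of $f^m$ tends to infinity.

\subsection{Lifts}
Let $\pi$ be the fundamental group of the mapping torus, $\varphi:\pi\to\Z$ the fibered class, and $\Gamma=\Ker\varphi$. Then $\pi$ acts on the universal cover $\wt S$ as the group of all lifts of powers of $f$. We choose the convention for the monodromy so that $x\in\pi$ covers $f^{\varphi(x)}$.

Let $X(\wt S)$ consist of $\wt S$ and the lifts of the prongs at the punctures. The group $\pi$ acts on $X(\wt S)$, and $\Gamma$ acts freely with quotient $X(S)$. Let $U\le\Gamma$ have finite index and be normal in $\pi$. Then $S_U=U\backslash\wt S$ satisfies $X(S_U)=U\backslash X(\wt S)$. Each $x\in\pi$ with $\varphi(x)>0$ induces a pseudo-Anosov map $f_x$ of $S_U$. Its mapping torus has fundamental group $U\langle x\rangle$, and it acts on $H_1(S_U;\Z)=U^{\rm ab}$ as conjugation by $x$.

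In the setting of Section \ref{ss:matched}, let $T$ be the fiber of $\psi$, and define $g_y:T_V\to T_V$ likewise. Lemma \ref{lem:matched}(2) says that
\begin{equation}\label{eq:L}
L(f_x)=L(g_y)\quad\text{whenever $x$ and $y$ are matched and }\varphi(x)>0.
\end{equation}

\subsection{The taut polynomial}
Suppose that $f$ is fully-punctured, with mapping torus $M$, fibered face $\cF$, and veering triangulation $\cV$. The \emph{edge-orientation homomorphism} $\omega_f:\pi\to\{\pm1\}$ is the character of the edge-orientation double cover of $\cV$. Thus the lift of $\cV$ to a finite cover of $M$ is edge-orientable exactly when $\omega_f$ is trivial on the group of that cover. The following results are all that we need about $\cV$.

\begin{theorem}[{Parlak \cite[Lemma 3.10, Theorem 5.7]{Par}; \cite[Proposition 7.2]{LMT}}]\label{thm:Parlak}
\leavevmode

{\rm (1)} $\cV$ is edge-orientable if and only if the stable lamination of the suspension flow is transversely orientable.

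{\rm (2)} The taut polynomial of $\cV$, the Teichm\"uller polynomial $\Theta_\cF$, and $\Delta^\alpha_{\omega_f}$ agree up to units of $\Z[H_M]$, where $\alpha:\pi\to H_M$ is the projection.
\end{theorem}

The unstable foliation of $\wt S$ is nonsingular, so it has exactly two orientations. Let $\varepsilon:\pi\to\{\pm1\}$ describe the action of $\pi$ on them. The unstable leaves in the fibers are transverse to the stable lamination of the flow. Hence the lift of this lamination to a finite cover is transversely orientable exactly when $\varepsilon$ is trivial on the group of the cover. The lift of $\cV$ is the veering triangulation of the lifted flow, so we may apply (1) to the covers defined by $\Ker\omega_f$ and by $\Ker\varepsilon$. The two kernels therefore coincide, that is,
\begin{equation}\label{eq:omega}
\omega_f(x)=1\iff x\text{ preserves the orientations of the unstable foliation of }\wt S.
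\end{equation}

\section{Fixed point indices detect inner singularities}\label{sec:punctured}

For each $p\in\Fix(f)$, choose a lift $\wt p\in X(\wt S)$. Let $x_p\in\pi$ be the unique element that fixes $\wt p$ and has $\varphi(x_p)=1$. Two points $p,p'\in\Fix(f)$ lie in the same \emph{Nielsen class} if $x_p$ and $x_{p'}$ are conjugate in $\pi$. Since $\pi=\Gamma\langle x_p\rangle$, this is equivalent to being conjugate by $\Gamma$, and hence to $x_p$ fixing a lift of $p'$. The \emph{index} of a class is the sum of the indices of its members. The following description is classical (cf.\ \cite{JG}).

\begin{lemma}\label{lem:Nielsen}
Suppose that every puncture has at least two prongs. Then each Nielsen class is either a single point of $S$ or the set of all prongs at one puncture.
\end{lemma}

\begin{proof}
The invariant foliations define a singular flat metric on $\ol S$ whose cone angles are at least $2\pi$. So the universal cover $Y$ of $\ol S$ is ${\rm CAT}(0)$. Its geodesics are the polygonal paths that make angles of at least $\pi$ on both sides at every corner, and affine maps preserve this condition. If a lift of $\ol f$ fixed two distinct points of $Y$, it would therefore preserve the unique geodesic between them. This is impossible, since the lift multiplies the horizontal and vertical lengths of that geodesic by $\lambda$ and $\lambda^{-1}$.

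The element $x_p$ induces a lift of $\ol f$ to $Y$. Its fixed points in $X(\wt S)$ map to fixed points in $Y$, where a prong is sent to its endpoint. Hence the class of $p$ lies over a single point of $\ol S$. If this point is a puncture, then $x_p$ preserves the end of $\wt S$ that contains the prong $\wt p$. The lifted prongs in this end are ordered like $\Z$, and $x_p$ preserves the order and fixes $\wt p$. So it fixes all of them, and they cover all the prongs at the puncture.
\end{proof}

\begin{lemma}\label{lem:index}
In the setting of {\rm Theorem \ref{thm:punctured}}, if $g$ has a Nielsen class of index $i\ne0$, then so does $f$.
\end{lemma}

\begin{proof}
Define $y_r\in\varpi$ for $r\in\Fix(g)$ in the same way as $x_p$. Both fixed point sets are finite. So Theorem \ref{thm:HWZ}, applied to $\pi$ and to $\varpi$, gives an open normal subgroup $K\le\Pi$ with the following property: elements $x_p$ from different Nielsen classes of $f$ are not conjugate in $\Pi/K$, and likewise for the elements $y_r$. Use this $K$ in Section \ref{ss:matched}. Let $y=y_r$ for some $r$ in the given class, and let $x\in\pi$ be matched to $y$.

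We count the fixed points of $f_x$. Each of them lies over some $p\in\Fix(f)$ and has the same index as $p$. The points of $X(S_U)$ over $p$ are $U\gamma\wt p$, where $\gamma$ runs over $\Gamma/U=Q$. Such a point is fixed by $f_x$ exactly when an element of $Ux$ fixes $\gamma\wt p$, that is, when $\gamma x_p\gamma^{-1}\in Ux$. Let $c\ge1$ be the order of the centralizer in $Q$ of $Wx=Wy\in\Pi/W$. The number of solutions $\gamma\in Q$ is $c$ if $Wx_p$ is conjugate to $Wx$ by $Q$, and $0$ otherwise. By Lemma \ref{lem:Lef},
\[
L(f_x)=c\sum_{p\in C}\ind(p),\qquad
C=\{p\in\Fix(f)\mid Wx_p\text{ is conjugate to $Wx$ by }Q\}.
\]
The set $C$ is a union of Nielsen classes. By the choice of $K$, it is empty or a single class.

The same count for $g$ gives $L(g_y)=c\,i$, with the same $c$. By \eqref{eq:L}, we have $\sum_{p\in C}\ind(p)=i\ne0$. So $C$ is a Nielsen class of index $i$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm:punctured}}]
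By symmetry, it suffices to rule out that $f$ is fully-punctured while $g$ has an inner singularity with $k\ge3$ prongs. Suppose that this happens. A positive power of $g$ fixes the singularity and its prongs. So some $y\in\varpi$ with $n=\psi(y)>0$ fixes a lift of the singularity together with its prongs.

Loops around punctures have infinite order. By residual finiteness, we may choose an open normal subgroup $K\le\Pi$ such that the loop around each puncture of $S$ and of $T$ has order at least $k$ in $\Pi/K$. The covers $S_U\to S$ and $T_V\to T$ then have local degree at least $k$ at every puncture. Hence \emph{every puncture of $S_U$ and of $T_V$ has at least $k$ prongs}.

Let $x\in\pi$ be matched to $y$. By Lemma \ref{lem:matched}(3), the mapping tori of $f_x$ and $g_y$, with the classes $\varphi/n$ and $\psi/n$, are again in the setting of Theorem \ref{thm:punctured}. By Lemma \ref{lem:Nielsen}, the map $g_y$ has a Nielsen class of index $1-k$. By Lemma \ref{lem:index}, so does $f_x$.

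However, $f_x$ is fully-punctured. By Lemma \ref{lem:Nielsen}, each of its Nielsen classes is either a regular point, of index $\pm1$, or the set of prongs at a puncture, of index at most $-k$. This is a contradiction, since $-k<1-k<-1$.
\end{proof}

\section{Signs of Lefschetz numbers detect edge-orientations}\label{sec:sign}

\begin{lemma}\label{lem:sign}
Let $f$ be fully-punctured. Let $U\le\Gamma$ have finite index, be normal in $\pi$, and be contained in $\Ker\omega_f$. Then, for every $x\in\pi$ with $\varphi(x)>0$,
\[
L(f_x)=-\omega_f(x)\cdot\#\Fix(f_x).
\]
\end{lemma}

\begin{proof}
Let $p\in\Fix(f_x)$. A lift $\wt p\in X(\wt S)$ is fixed by $ux$ for some $u\in U$, and $\omega_f(ux)=\omega_f(x)$. Suppose that $p$ is a point of $S_U$. Then it is regular. Its index is $-1$ if $ux$ fixes the two prongs at $\wt p$, and $1$ if $ux$ exchanges them. By \eqref{eq:omega}, these cases are $\omega_f(x)=1$ and $\omega_f(x)=-1$. Suppose instead that $p$ is a prong at a puncture. Then its index is $-1$, and $ux$ preserves the direction of $\wt p$ toward the puncture, so $\omega_f(x)=1$. Thus $\ind(p)=-\omega_f(x)$ in every case, and Lemma \ref{lem:Lef} applies.
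\end{proof}

\begin{proof}[Proof of {\rm Theorem \ref{thm:sign}}]
Regard $\wh\omega_f$ and $\wh\omega_g$ as characters of $\Pi$, and take $K=\Ker\wh\omega_f\cap\Ker\wh\omega_g$ in Section \ref{ss:matched}. Let $x\in\pi$ satisfy $\varphi(x)=1$, and let $y\in\varpi$ be matched to $x$. By \eqref{eq:periodic}, there is an odd $m>0$ with $\Fix(f_x^m)\ne\emptyset$. The elements $x^m$ and $y^m$ are matched, so Lemma \ref{lem:sign} and \eqref{eq:L} give
\[
\omega_f(x)\cdot\#\Fix(f_x^m)=-L(f_x^m)=-L(g_y^m)=\omega_g(y)\cdot\#\Fix(g_y^m).
\]
The left-hand side is nonzero, so $\omega_f(x)=\omega_g(y)$. Also $\omega_g(y)=\wh\omega_g(x)$, because $xy^{-1}\in K$. The elements $x$ with $\varphi(x)=1$ generate $\pi$, which is dense in $\Pi$. Hence $\wh\omega_f=\wh\omega_g$ on $\Pi$.
\end{proof}

\section{Finite quotients determine the taut polynomial}\label{sec:main}

\begin{proof}[Proof of {\rm Theorem \ref{thm:main}}]
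Let $\psi$ be any primitive integral class in the open cone $\R_+\cG$, and let $\varphi\in\R_+\cF$ be its pull-back by $\Phi_\star$. By \eqref{eq:regular}, we have $\wh\psi\circ\Phi=\wh\varphi$. The monodromy $f$ of $\varphi$ is fully-punctured by assumption. By Theorem \ref{thm:punctured}, so is the monodromy $g$ of $\psi$. This proves the first assertion.

By Theorem \ref{thm:sign}, we have $\wh\omega_g\circ\Phi=\wh\omega_f$. In particular, $\omega_f$ is trivial if and only if $\omega_g$ is, which is (1).

Finally, apply Theorem \ref{thm:twisted} with $H=H_N$, the surjections $\Phi_\star\circ\alpha$ and $\beta$, and the characters $\omega_f$ and $\omega_g$. Together with Theorem \ref{thm:Parlak}(2), it gives
\[
\Phi_\star(\Theta_\cF)\doteq\Phi_\star(\Delta^\alpha_{\omega_f})\doteq\Delta^\beta_{\omega_g}\doteq\Theta_\cG,
\]
which is (2).
\end{proof}

\end{document}
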